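\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathsf I}
\newcommand{\oo}{\mathfrak o}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
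\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\OGW}{\operatorname{OGW}}

\begin{document}
\title{Open $\CP^1$ descendent theory in all genera: virtual classes and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equivariant virtual class for stable maps to $(\CP^1,\RP^1)$ from bordered surfaces of any topological type, with stationary constraints and coherent boundary conditions. We prove a recursion for these classes and solve it by a localization formula in equivariant homology. Integrating descendents gives the all-genera formula conjectured by Buryak, Netser Zernik, Pandharipande and Tessler, who proved it for disks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The stationary Gromov--Witten theory of closed target curves was solved by Okounkov and Pandharipande \cite{OP}. Its open counterpart for the pair $(\CP^1,\RP^1)$ was initiated by Buryak, Netser Zernik, Pandharipande and Tessler \cite{BNPT}. For maps from disks the moduli spaces are orbifolds with corners. Descendent integrals on them are defined in \cite{BNPT} through \emph{coherent boundary conditions}: along the boundary, the integrand must be pulled back by the maps which forget boundary nodes and contracted boundaries. The main theorem of \cite{BNPT} evaluates these integrals as a sum over trees. For all other topological types, \cite[\S5]{BNPT} writes down a graph sum $\OGW$. Conjecture~1 of that paper asserts that this sum also comes from an intersection theory with coherent boundary conditions.

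In positive genus the moduli spaces are obstructed. They carry Kuranishi structures \cite{Liu} and global Kuranishi charts \cite{HH}. The conjecture asks in addition for equivariance, for compatibility with forgetting nodes, and for a localization formula which accounts for all corners. A sketch under idealized transversality assumptions is announced in \cite{BNPT}; we have not seen it. Yu and Zong \cite{YZ} proved an all-genera mirror theorem for the graph sum, which they take as the definition of the invariants.

In this paper we prove the conjecture. We construct the virtual class directly, without abstract perturbations, and we show that the graph sum computes the class itself in localized equivariant homology.

\subsection{General notations}
Choose a coordinate $z$ on $\CP^1$ in which $L=\RP^1$ is the unit circle, oriented counterclockwise. The group $S^1$ acts by multiplication, with fixed points $p_+=0$ and $p_-=\infty$. We write $\C_k$ for the representation of weight $k$ and $t=c_1(\C_1)$. In the notation of \cite{BNPT}, $t=2u$.

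A \emph{moduli specification} $S$ is the type of a compact oriented surface, possibly disconnected, with the following data: interior markings $x_1,\dots,x_n$, a degree $(d^+,d^-)$ over the two hemispheres for each component, and a degree $d(b)\in\mathbb Z$ for each boundary circle $b$. The circles are not numbered. Each component is stable or has non-zero degree, and satisfies
\[
d^+-\sum_{d(b)>0}d(b)=d^-+\sum_{d(b)<0}d(b)\geq0 .
\]
Until Section \ref{sec:end} we assume that every component has non-zero degree. We fix $n$, the total degree $(d^+,d^-)$, and signs $\vec\epsilon=(\epsilon_1,\dots,\epsilon_n)$. Put
\[
r(S)=d^++d^--\chi(S)\geq 0 .
\]
We also fix an arbitrary bound $R$ and work with the finitely many $S$ for which $r(S)\le R$.

Let $\Mb(S)$ be the moduli space of stable maps $f$ of type $S$ with $f(x_i)=p_{\epsilon_i}$. Its expected real dimension is $2r(S)$. As in \cite[\S2.2]{BNPT}, the domain may have interior nodes, boundary nodes, and \emph{contracted boundaries}, which are interior points mapped to $L$. By an \emph{irreducible component} we mean a component of the normalization. Its half-nodes and contracted boundaries are its \emph{singular points}. The cotangent line at $x_i$ is denoted by $\LL_i$.

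All coefficients are rational. We use \v Cech cohomology and Borel--Moore homology \cite{Br}, and define the equivariant groups through finite-dimensional approximations of the Borel construction. An oriented orbifold is weighted by the inverse order of its generic isotropy group.

\subsection{Boundary conditions and the virtual class}
We impose the boundary conditions by passing to a compact Hausdorff quotient
\[
\bigsqcup_S\Mb(S)\longrightarrow\Y ,
\]
see Definition \ref{def:rel}. The quotient map forgets all nodes and contracted boundaries over $L$. It also forgets the unmarked constant components and the pairing of the remaining half-nodes. A \emph{coherent integrand} is a class in $H^*_{S^1}(\Y)$. A power of $\LL_i$ descends to $\Y$, so $\psi_i=c_1(\LL_i)$ is a coherent integrand. Sections pulled back from $\Y$ satisfy both boundary conditions of \cite[\S1.4]{BNPT}. Our condition is somewhat stronger than the one used there, because more is forgotten.

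In Section \ref{sec:moduli} we construct a class
\[
[S]^{\vir}\in H^{S^1}_{2r(S)}(\Y)
\]
and define the open stationary descendent integrals by
\begin{equation}\label{eq:def}
\Big\langle\prod_i\tau_{a_i}^{\epsilon_i}\Big\rangle_S=\int_{[S]^{\vir}}\prod_i\psi_i^{a_i}\ \in\Q[t].
\end{equation}
When $\sum a_i=r(S)$, this number counts zeros of coherent sections (Proposition \ref{prop:count}).

To construct the class, we allow the maps to have poles of large bounded order at the markings. After passing to the quotient, the degenerate maps in this larger space have codimension at least two. The larger quotient therefore has a fundamental class, which we cut down by the equations saying that the poles are absent. Collapsing unmarked components goes back to Kontsevich \cite{Ko} and Looijenga \cite{Lo}, and the use of principal parts to \cite{ELSV}. The dimension count is modelled on the pseudocycle construction of Gromov--Witten invariants \cite{MS}.

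\subsection{The localization formula in all genera}
We recall the ingredients of the graph sum from \cite[\S\S1.5, 5]{BNPT}.

\subsubsection{Fixed-point graphs}
A \emph{fixed-point graph} $\Gamma$ has vertices $v$, each with a sign $\mu(v)$, a genus $\gamma(v)$, and a set $\lambda(v)$ of markings $i$ satisfying $\epsilon_i=\mu(v)$. A \emph{sphere edge} joins two vertices of opposite signs. A \emph{disk edge} is incident to a single vertex $v$. Each edge $e$ has a degree $k_e\ge1$ and stands for the cyclic cover of that degree of the sphere or of a hemisphere. The boundary of a disk edge has degree $\mu(v)k_e$.

The graphs of type $S$ index the fixed loci in $\Mb(S)$. The locus of $\Gamma$ is the quotient of the product $\Mb_\Gamma$ of the Deligne--Mumford spaces of the stable vertices by a group of order $|\Aut\Gamma|\prod_ek_e$. Let $\iota_\Gamma:\Mb_\Gamma\to\Y$ be the induced map, let $h_-$ be the number of boundaries of negative degree, and put $t_v=\mu(v)t$ and $\omega_{v,e}=t_v/k_e$. Define
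\begin{equation}\label{eq:I}
\II(\Gamma)=\frac{(-1)^{h_-}}{\prod_ek_e}\,\iota_{\Gamma*}\Bigg(\prod_v\bigg(t_v^{|\lambda(v)|-1}\,e(\mathbb E_v^\vee\otimes\C_{\mu(v)})\prod_{e\ni v}\frac{k_e^{k_e}}{k_e!\,t_v^{k_e-1}}\cdot\frac{1}{\omega_{v,e}-\psi_{v,e}}\bigg)\cap[\Mb_\Gamma]\Bigg),
\end{equation}
where $\mathbb E_v$ is the Hodge bundle. At an unstable vertex, $\prod_{e\ni v}(\omega_{v,e}-\psi_{v,e})^{-1}$ means $\omega_{v,e}$ for one edge and no marking, $1$ for one edge and one marking, and $(\omega_{v,e}+\omega_{v,e'})^{-1}$ for two edges. The integral of $\prod\psi_i^{a_i}$ over $\II(\Gamma)$ is the fixed-point contribution $I(\Gamma,\vec a,\vec\epsilon)$ of \cite{BNPT}.

\subsubsection{Localization graphs}
Draw the boundaries of the disk edges of $\Gamma$ as oriented circles. A \emph{localization graph} $\G$ with $FP(\G)=\Gamma$ has two further sets of edges.
\begin{enumerate}[(i)]
\item The \emph{wavy edges} $\widetilde E$ are chords with distinct endpoints on the circles. Only the cyclic order of the endpoints on each circle is recorded.
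\item Each \emph{contracted boundary half-edge} $h\in H^{CB}$ is attached to a sphere edge, whose degree is denoted by $\delta(h)$.
\end{enumerate}
Take a surface of the type of $\Gamma$, attach a band along each chord compatibly with the orientation, and remove a disk for each half-edge. The circles created by the half-edges get degree $0$. The other boundary circles are the \emph{old faces}, and an integer degree for each of them is part of the data of $\G$. A circle without chords keeps its degree. The resulting moduli specification is the \emph{type} of $\G$.

The chords cut the circles of $\Gamma$ into arcs. A \emph{metric} gives each arc $\alpha$ a real length $x_\alpha$ with the sign of the degree of its circle. Chords have length zero, and an arc traversed backwards counts negatively. One requires that the circles and the old faces have lengths equal to their degrees, and that every closed path has integer length. Choose arcs $\alpha_1,\dots,\alpha_s$ which, together with the chords, form a spanning forest. Then
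\[
\Vol(\G)=(-1)^{alt}\Big|\prod_bd(b)\int_{\{\text{metrics}\}}dx_{\alpha_1}\cdots dx_{\alpha_s}\Big|,
\qquad
\mathsf w(\G)=\frac{\Vol(\G)}{(-t)^{|\widetilde E|}}\prod_{h\in H^{CB}}\frac{\delta(h)}t .
\]
Here $b$ runs over the circles of $\Gamma$ which meet a chord, and $alt$ is the number of chords joining circles of opposite signs. By \cite[Lemma 5.11]{BNPT},
\[
\OGW(S,\vec a,\vec\epsilon)=\sum_{\G\text{ of type }S}\frac{\mathsf w(\G)}{|\Aut\G|}\,I(FP(\G),\vec a,\vec\epsilon).
\]

\begin{rmk}
We have corrected two formulas of the arXiv text of \cite{BNPT}. First, the inverse Euler class printed there has $t^{\gamma(v)-1}$ in place of $t_v^{\gamma(v)-1}$, and lacks a factor $t_v$ at an unstable vertex with two edges. Formula \eqref{eq:I} has the standard factors of \cite{GP}, as the comparison with the closed theory in \cite{BNPT} requires. Second, the genus of the type of $\G$ is the genus of the surface built above, which need not equal the expression in the first Betti number printed in \cite[Definition 5.7]{BNPT}.
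\end{rmk}

\subsubsection{The main theorem}
\begin{thm}\label{thm:main}
For every $S$, the following equality holds in $H_*^{S^1}(\Y)[t^{-1}]$:
\[
[S]^{\vir}=\sum_{\G\text{ of type }S}\frac{\mathsf w(\G)}{|\Aut\G|}\,\II(FP(\G)).
\]
\end{thm}

The theorem evaluates every coherent integrand. For descendents it gives Conjecture~1 of \cite{BNPT}.

\begin{cor}\label{cor:main}
For all moduli specifications $S$ and all $\vec a,\vec\epsilon$,
\[
\Big\langle\prod_i\tau_{a_i}^{\epsilon_i}\Big\rangle_S=\OGW(S,\vec a,\vec\epsilon).
\]
In particular, $\OGW(S,\vec a,\vec\epsilon)=0$ if $\sum a_i<r(S)$. The integrals \eqref{eq:def} agree with those of \cite{BNPT} for disks, and with the equivariant Gromov--Witten invariants of $\CP^1$ for closed surfaces.
\end{cor}

\subsection{A recursion for the virtual classes}
Represent a specification $S'$ by a continuous map $(\Sigma,\partial\Sigma)\to(\CP^1,L)$ from a smooth surface. Assume the map is \emph{regular over} $\theta\in L$, meaning that it is an orientation preserving immersion near each preimage of $\theta$. For a boundary point $y$ over $\theta$, let $\eta(y)=\pm1$ be the local degree of $\partial\Sigma\to L$. A \emph{surgery over $\theta$} is one of the following operations.
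\begin{enumerate}[(i)]
\item Join two distinct boundary points $y,y'$ over $\theta$ by a band mapped to $\theta$. The pair is unordered, and the sign is $\eta(y)\eta(y')$.
\item Replace an interior point over $\theta$ by a boundary circle mapped to $\theta$. The sign is $-1$.
\end{enumerate}
Let $K(S,S')$ be the signed number of surgeries whose result has type $S$. It depends only on $S$ and $S'$ (Lemma \ref{lem:K}), and it vanishes unless $r(S)=r(S')+1$.

\begin{thm}\label{thm:rec}
There is an equivariant line bundle $\Lambda$ on $\Y$ such that, for every $S$,
\[
\big(c_1(\Lambda)+r(S)\,t\big)\cap[S]^{\vir}=-\sum_{S'}K(S,S')\,[S']^{\vir}\qquad\text{in }H_*^{S^1}(\Y).
\]
\end{thm}

For disk covers, $K$ is the cut-and-join operator of \cite{GJ}. The class $c_1(\Lambda)$ plays the role of the hyperplane class of the branch morphism in \cite{FP,GV}.

\subsection{Structure of the paper}
Section \ref{sec:moduli} constructs the virtual class. In Section \ref{sec:loc} we prove Theorem \ref{thm:rec} and compute the contribution of the fixed maps in $\Mb(S)$. In Section \ref{sec:proofs} we solve the recursion and identify the solution with the graph sum. The orientations and their behaviour at the boundary are treated in Section \ref{sec:or}.

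\section{Moduli of maps with poles and the virtual class}\label{sec:moduli}

\subsection{Maps with poles at the markings}
Fix an integer $N\ge1$, which will be taken large in Proposition \ref{prop:dim}.

\begin{defn}
An \emph{$N$-map} is a holomorphic map $f$ from a prestable marked bordered surface to $\CP^1$, sending the boundary and the contracted boundaries to $L$, for which there are closed disks $\Delta_i$ around the markings such that:
\begin{enumerate}[(a)]
\item The disks are disjoint and avoid the boundary and the singular points.
\item The function $F_i=(z\circ f)^{\epsilon_i}$ is holomorphic on $\Delta_i\setminus\{x_i\}$, has a pole of order $0\le n_i\le N$ at $x_i$, and satisfies $|F_i|<\frac12$ on $\partial\Delta_i$.
\end{enumerate}
A \emph{truncation} of $f$ is a continuous map obtained by changing $f$ inside the disks so that $|F_i|<\frac12$ on $\Delta_i$. The degrees and the type of $f$ are by definition those of a truncation. We require every irreducible component of degree zero to be stable as a surface with markings and singular points.
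\end{defn}

Let $\mathbb A=\{\frac12\le|z|\le2\}$. A point of $f^{-1}(\mathbb A)$ is \emph{outer} if it lies outside the disks. By the maximum principle, $\Delta_i\cap\{|F_i|\ge\frac12\}$ is empty if $n_i=0$, and is the connected component of $\{|F_i|\geq\frac12\}$ through $x_i$ otherwise. So being outer does not depend on the choice of disks. By the open mapping theorem, a non-constant irreducible component which contains an outer point has non-zero degree.

Let $\T(S)$ be the space of $N$-maps of type $S$, and $\T=\bigsqcup_S\T(S)$. Its topology is the Gromov topology \cite{Liu}, with one change. The identifications of nearby domains are taken holomorphic over $\Delta_i$, and on $\Delta_i$ we ask for uniform convergence of the holomorphic functions $w^NF_i$, where $w$ is a coordinate centred at $x_i$. Thus a pole may disappear in a limit without bubbling. The space $\Mb(S)$ is the closed subspace of $\T(S)$ where each $F_i$ is holomorphic and vanishes at $x_i$. Finitely many dual graphs occur in $\T$, and they lie in a finite set independent of $N$.

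\begin{lem}\label{lem:haus}
An $N$-map has finitely many automorphisms. The coarse space of $\T$ is Hausdorff, locally compact and second countable.
\end{lem}
\begin{proof}
Given one or two $N$-maps, choose three generic points in each component of $\mathbb A\setminus L$ and mark their outer preimages. This makes the domains stable, and the new points move continuously with the map. Isomorphisms between two convergent sequences of stable marked bordered surfaces subconverge to an isomorphism of the limits. Such a limit intertwines the limiting maps. This gives the finiteness and the Hausdorff property.

A neighbourhood of $f$ is parameterized by a compact neighbourhood of its stabilized domain, together with maps which are uniformly close to $f$ off the disks and whose functions $w^NF_i$ are uniformly close to those of $f$. This set is second countable. By Montel's theorem, applied on the doubles, every sequence in it subconverges away from the nodes. On a neck $xx'=\tau$ the maps are bounded functions in a local coordinate on the target. They are therefore sums $P(x)+P'(x')$ of uniformly bounded holomorphic functions on smaller disks, and Montel's theorem applies again.
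\end{proof}

The \emph{main stratum} $\T^\circ(S)\subset\T(S)$ is the open subset where the domain is smooth and all $n_i$ equal $N$. It is an open part of a Hurwitz space. By the Riemann--Hurwitz formula on the double, non-constant maps from a smooth surface with degree $(d^+,d^-)$ and pole orders $n_i$ depend on
\begin{equation}\label{eq:RH}
2(d^++d^--\chi)+2\sum_i(n_i+1)
\end{equation}
real parameters. Indeed, a pole adds $4n_i$ to the total ramification of the double, of which $2(n_i-1)$ is fixed at $x_i$ and its conjugate, while a marking with $n_i=0$ moves freely. So $\T^\circ(S)$ is an orbifold of dimension
\[
D_r=2r+2n(N+1),\qquad r=r(S).
\]
We give it the orientation of Lemma \ref{lem:or}.

\subsection{The coherent quotient}
A \emph{cluster} of $f$ is a connected component $c$ of the union of its constant irreducible components, nodes and contracted boundaries. It is mapped to a point $z_c$. Its \emph{multiplicity} is
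\begin{equation}\label{eq:mult}
m_c=2\,\#\{\text{interior nodes}\}+\#\{\text{boundary nodes}\}+\#\{\text{contracted boundaries}\}-\sum_{C\subset c}\chi(C),
\end{equation}
where everything is counted in $c$, and $C$ runs over irreducible components. Put $\Cl(f)=\sum_cm_c[z_c]$. If $\widehat\Sigma$ is the disjoint union of the non-constant irreducible components, then
\begin{equation}\label{eq:r}
r(S)=\widehat r+\deg\Cl(f),\qquad \widehat r=d^++d^--\chi(\widehat\Sigma).
\end{equation}

Suppose that $c$ meets $k\geq 1$ branches of $\widehat\Sigma$, and let $\Sigma_c$ be the connected bordered surface obtained by smoothing a small neighbourhood of $c$. Then
\begin{equation}\label{eq:mult2}
m_c=k-\chi(\Sigma_c)\ge0 .
\end{equation}
Equality means that $k=1$ and that $\Sigma_c$ is a disk, and then stability forces $c$ to contain a marking. Hence \emph{an unmarked cluster has $m_c\ge1$, and has $m_c\ge2$ if $z_c\notin L$}, since $m_c$ is then even. Clusters over $L$ are always unmarked.

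\begin{defn}\label{def:rel}
The \emph{reduction} of $f$ is the disjoint union of its non-constant irreducible components and its marked constant irreducible components, together with the map, the markings, and the set of singular points not lying over $L$. We write $f\sim g$ if the reductions of $f$ and $g$ are isomorphic and $\Cl(f)-\Cl(g)$ is supported on $L$. Let
\[
\pi:\T\to\X=\T/\!\sim
\]
be the quotient map, and let $\Y\subset\X$ be the image of $\bigsqcup_S\Mb(S)$.
\end{defn}

\begin{lem}\label{lem:proper}
Suppose $f_j\to f$ in $\T$ and $g_j\sim f_j$. After passing to a subsequence, $g_j$ converges to some $g\sim f$, and the following hold.
\begin{enumerate}[(a)]
\item The identifications of the lines $\LL_i$ given by isomorphisms of the reductions of $f_j$ and $g_j$ converge to such an identification for $f$ and $g$.
\item $\Cl(f_j)-\Cl(g_j)$ converges to $\Cl(f)-\Cl(g)$.
\item If $f$ has no marked constant component, then $\Cl(f)\ge\lim\Cl(f_j)$.
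\end{enumerate}
In particular, $\pi$ is proper, $\X$ is locally compact and metrizable, and $\Y$ is compact.
\end{lem}
\begin{proof}
We may assume that all discrete data are independent of $j$, including which components are constant and which singular points lie over $L$. Let $e_j$ be the common reduction of $f_j$ and $g_j$, with its singular points regarded as extra marked points. Each of $f_j,g_j$ is obtained from $e_j$ by adding outer points over $L$, adding unmarked constant components, and gluing.

Along a subsequence, each irreducible component of $f_j$ converges together with its special points. A component of $e_j$ which carries an added point has non-zero degree. So the added points can be forgotten, and in the limit this contracts only unmarked constant components over $L$. Hence $e_j$ converges to some $e$.

Now add to $e_j$ the points required for $g_j$. They are outer, so they avoid the disks $\Delta_i$ used for the convergence $e_j\to e$. Along a subsequence these pointed maps converge, and the limit differs from $e$ only by constant bubbles over $L$. The unmarked constant components of $g_j$ subconverge by Deligne--Mumford compactness. Gluing the limits gives $g=\lim g_j$.

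Both $f$ and $g$ arise from $e$ by adding unmarked constant components and singular points over $L$, and by turning the extra marked points into half-nodes. Their reductions are therefore identified with the same part of $e$. Both convergences use the same coordinates on the disks $\Delta_i$, which proves (a).

Let $e'$ be the limit of the non-constant part of $e_j$. Neither the degeneration of a constant component nor the insertion of a bubble changes the sum \eqref{eq:mult}. Thus
\[
\Cl(f)=\lim\Cl(f_j)+\Cl(e'),\qquad\Cl(g)=\lim\Cl(g_j)+\Cl(e').
\]
This proves (b), and with it $g\sim f$. A constant connected component of $e'$ is a limit of non-constant maps of degree zero, so it is marked. Under the assumption of (c) there is no such component, and $\Cl(e')\ge0$ by \eqref{eq:mult2}.

We have shown that the relation $\sim$ is closed and that its projections to $\T$ are proper. The last assertions follow from this, Lemma \ref{lem:haus}, and the compactness of $\Mb(S)$.
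\end{proof}

The \emph{level} of $f\in\T(S)$ is $r(S)-\sum_{z_c\in L}m_c$. By \eqref{eq:r} it depends only on $\pi(f)$. Deleting the clusters over $L$ turns a map of level $\ell$ into an equivalent map whose type $S'$ has $r(S')=\ell$. So the set $\X_r$ of points of level at most $r$ is the image of $\bigsqcup_{r(S)\le r}\T(S)$, and it is closed. Put $\Y_r=\Y\cap\X_r$.

\subsection{Line bundles on the quotient}
Consider a line bundle on the coarse space of $\T$, with identifications of its fibres at equivalent points. If the identifications are continuous and transitive, the bundle descends to $\X$. Indeed, since $\pi$ is proper, the quotient of the complement of the zero section is a locally compact Hausdorff space with a free and proper $\C^*$-action. It is a principal bundle by the slice theorem \cite{Pa}. We apply this twice.

First, choose $M$ divisible by the orders of the automorphism groups of all reductions. The identification of the fibres of $\LL_i^M$ at equivalent points is then unique, and it is continuous by Lemma \ref{lem:proper}(a). So $\LL_i^M$ descends, and we put $\psi_i=\frac1Mc_1(\LL_i^M)\in H^2_{S^1}(\X)$. A section over $\T$ is called \emph{coherent} if it is pulled back from $\X$.

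Second, put
\[
\nu(f)=\prod_{z_c\in L}z_c^{m_c}\in S^1 .
\]
This function is not continuous, but by Lemma \ref{lem:proper}(b) the ratio $\nu(f)/\nu(g)$ is continuous on the set of pairs $f\sim g$. Let $\Lambda$ be the quotient of $\T\times\C$ in which $(f,v)$ is identified with $(g,v')$ if $f\sim g$ and $\nu(f)v=\nu(g)v'$. Let $\zeta\in S^1$ act over $\T(S)$ by
\[
\zeta\cdot(f,v)=(\zeta f,\zeta^{-r(S)}v).
\]
At a map of level $\ell$ this multiplies $\nu(f)v$ by $\zeta^{-\ell}$, so the action descends to $\Lambda$. Denote by $\mathbf 1$ the section $v=1$ of $\pi^*\Lambda$. Restricted to the maps with $r(S)=r$ and no cluster over $L$, it gives
\begin{equation}\label{eq:triv}
\text{an equivariant trivialization of }\Lambda\otimes\C_r\text{ over }\X_r\setminus\X_{r-1}.
\end{equation}

\subsection{The virtual class}
\begin{prop}\label{prop:dim}
Let $N$ be sufficiently large and $r\leq R$. Then $\pi$ maps the coarse space of $\bigsqcup_{r(S)=r}\T^\circ(S)$ homeomorphically onto an open subset $\X_r^\circ\subset\X_r$, and
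\[
\dim(\X_r\setminus\X_r^\circ)\le D_r-2 .
\]
\end{prop}
\begin{proof}
Let $f\in\T^\circ(S)$ with $r(S)=r$, and let $g\sim f$ have type $S'$ with $r(S')\le r$. By \eqref{eq:r}, $\deg\Cl(g)\le0$. All clusters of $g$ are unmarked, so there are none, and $g\cong f$. Since $\bigsqcup_{r(S')\le r}\T(S')\to\X_r$ is a quotient map, the first claim follows.

Stratify $\T(S)$, for $r(S)\le r$, by the dual graph, the pole orders, the set of constant components, and the set of clusters over $L$. There are finitely many strata, and each is a countable union of compact sets. On a stratum, the point $\pi(f)$ is determined up to finitely many choices by the following continuous parameters:
\begin{enumerate}[(i)]
\item the non-constant components with their markings;
\item the values $z_c$ of the clusters not over $L$;
\item the moduli of the marked constant components with their special points.
\end{enumerate}
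Indeed, the singular points retained on a non-constant component lie among the finitely many preimages of the values (ii). A continuous map with finite fibres from a compact metric space does not lower dimension, and a countable union of compact sets of dimension at most $D$ has dimension at most $D$ \cite{HW}. So it suffices to count parameters.

Suppose there is no marked constant component. A cluster over $L$ has $m_c\ge1$ and contributes no parameter. Any other cluster has $m_c\ge2$ and contributes two. By \eqref{eq:RH} and \eqref{eq:r}, the number of parameters is at most
\[
D_{r(S)}-2\,\#\{\text{clusters}\}-2\sum_i(N-n_i).
\]
This is at most $D_r-2$, except on the main strata with $r(S)=r$.

Suppose there is a marked constant component. Then at most $n-1$ markings enter \eqref{eq:RH}. The number of parameters is at most $C+2(n-1)(N+1)$, where $C$ depends only on the dual graph. This is at most $D_r-2$ once $2N\ge C$.
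\end{proof}

We fix such an $N$. Borel--Moore homology vanishes above the dimension, and in the top degree it agrees with its equivariant version. The exact sequence of the open subset $\X_r^\circ$ therefore gives
\begin{equation}\label{eq:top}
H^{S^1}_{D_r}(\X_r)\cong H_{D_r}(\X_r^\circ).
\end{equation}
The same holds on every invariant open subset of $\X_r$. For $r=r(S)$, let $[S]\in H^{S^1}_{D_r}(\X_r)$ be the class corresponding to the oriented orbifold $\T^\circ(S)$.

On the locus $n_i\le k$, the coefficient of $w^{-k}$ in $F_i$ is an equivariant section $c_{i,k}$ of $\LL_i^{-k}\otimes\C_{\epsilon_i}$. Its $M$-th power is coherent. In the list
\[
c_{1,N},\dots,c_{1,0},\ \dots,\ c_{n,N},\dots,c_{n,0}
\]
each section is defined on the common zero locus of the preceding ones, and the final zero locus is $\bigsqcup_S\Mb(S)$. For each section in turn, take the cap product with $\frac1M$ times the pullback of the Thom class by $c_{i,k}^M$. The composition is a Gysin map
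\[
c^!:H^{S^1}_*(\X_r)\to H^{S^1}_{*-2n(N+1)}(\Y_r).
\]
It commutes with proper pushforward, with restriction to open subsets, and with cap products.

\begin{defn}
The \emph{virtual class} of $S$ is $[S]^{\vir}=c^![S]\in H^{S^1}_{2r(S)}(\Y_{r(S)})$. We use the same notation for its image in the homology of $\Y$.
\end{defn}

The last equation $c_{i,0}=0$ at each marking is the point constraint. Theorem \ref{thm:main} will show that the localized class, and hence every integral, is independent of $N$.

\subsection{Stationary descendent integrals as zero counts}
Assume $\sum a_i=r(S)=r$. The bundle
\[
E=\bigoplus_i(\LL_i^M)^{\oplus a_i}\oplus\bigoplus_i\bigoplus_{k=0}^N\LL_i^{-kM}
\]
has real rank $D_r$. Extend the sections $c_{i,k}^M$ continuously to $\X_r$. Together with the zero section of the first summand they form a section $\sigma_0$ of $E$ whose zero locus is the compact set $\Y_r$.

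\begin{prop}\label{prop:count}
There is a coherent section $\sigma$ of $E$ over $\T(S)$ which equals $\sigma_0$ outside a compact set and vanishes only in $\T^\circ(S)$. For every such $\sigma$, the weighted signed count of its zeros, divided by $M^{D_r/2}$, equals $\langle\prod\tau_{a_i}^{\epsilon_i}\rangle_S$.
\end{prop}
\begin{proof}
The closed set $\X_r\setminus\X_r^\circ$ has dimension less than the real rank of $E$. So $\sigma_0$ can be changed on a compact set to have no zeros there. The compactly supported Euler classes defined by $\sigma$ and $\sigma_0$ on $\pi(\T(S))$ agree, by the linear homotopy. Evaluated on $[S]$, the first is the zero count of $\sigma$. The second is $M^{D_r/2}\int_{c^![S]}\prod\psi_i^{a_i}$.
\end{proof}

\section{Fixed-point localization for the virtual class}\label{sec:loc}

\subsection{Counting surgeries}
\begin{lem}\label{lem:K}
The number $K(S,S')$ is independent of $\theta$ and of the map representing $S'$.
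\end{lem}
\begin{proof}
Write $S_{yy'}$ for the type obtained by joining $y$ and $y'$. For a component $v$ of $S'$, write $S_v$ for the type obtained by adding to $v$ a boundary of degree zero, and put $S_{yy}=S_v$ if $y$ lies on $v$. Counting preimages on the two sides of $\theta$ shows that
\[
d^+_v+d^-_v=2\,\#\{\text{interior points of $v$ over }\theta\}+\#\{\text{boundary points of $v$ over }\theta\}.
\]
Therefore, as formal sums of specifications,
\[
\sum_SK(S,S')\,S=\frac12\sum_{y,y'}\eta(y)\eta(y')\,S_{yy'}-\frac12\sum_v(d_v^++d_v^-)\,S_v ,
\]
where the first sum on the right is over all ordered pairs, including $y=y'$.

The boundary arc between consecutive points $y,y'$ over $\theta$ has degree $\frac12(\eta(y)+\eta(y'))$. If the signs are opposite, this degree is zero. Then $S_{yy''}=S_{y'y''}$ for every $y''$, and $y,y'$ can both be deleted from the sum. The formula for the degrees of the arcs survives the deletion. In the end a circle $b$ carries $|d(b)|$ points with the sign of $d(b)$, separated by arcs of degree $\pm1$. The remaining sum depends only on $S'$.
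\end{proof}

\subsection{Recursion for the boundary contributions}
\begin{proof}[Proof of Theorem \ref{thm:rec}]
Put $r=r(S)$. Since $c^!$ commutes with cap products, it is enough to prove the relation for the classes $[S]$ and $[S']$ in $\X_r$.

\emph{Step 1: a section.} Choose an invariant continuous function $\rho\ge0$ on $\X_r$ with zero set $\X_{r-1}$. The section $\rho\mathbf 1$ over $\bigsqcup_{r(S'')\le r}\T(S'')$ is continuous and compatible with the identifications. It descends to an equivariant section $\varsigma$ of $\Lambda\otimes\C_r$ over $\X_r$, which vanishes exactly on $\X_{r-1}$. Hence $(c_1(\Lambda)+rt)\cap[S]$ is the image of the localized Euler class
\[
\varsigma^![S]\in H^{S^1}_{D_{r-1}}(\X_{r-1}).
\]
By \eqref{eq:top}, this class is determined by its multiplicities at generic points $f'\in\T^\circ(S')$ with $r(S')=r-1$. We must show that the multiplicity is $-K(S,S')$.

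\emph{Step 2: reduction to a degree.} Let $B\subset\X^\circ_{r-1}$ be a small ball around $f'$. Choose an open set $W\subset\X_r$ with $W\cap\X_{r-1}=B$, on which $\Lambda$ has a frame extending the frame \eqref{eq:triv} over $B$. Let $\widetilde B\subset\widetilde W$ be the preimages of $B\subset W$ in $\T(S)$.

A map $g\in\widetilde B$ has a single cluster $c$. It lies over $L$ and has $m_c=1$. Nearby maps have all $n_i=N$, and by Lemma \ref{lem:proper}(c) they satisfy $\deg\Cl\le1$. So they either have smooth domain or have level $r-1$. Since $\pi$ is proper, we may shrink $W$ so that $\widetilde W\setminus\widetilde B\subset\T^\circ(S)$.

Let $\phi:\widetilde W\to S^1$ be the argument of $\mathbf 1$ in the chosen frame. It is continuous on all of $\widetilde W$. Off $\widetilde B$ it is the argument of $\varsigma$, and on $\widetilde B$ it equals $\nu(g)=z_c$. The Thom class of $\C$ is the coboundary of the generator $a\in H^1(\C^*)$. The connecting homomorphism commutes with $\pi_*$ and, up to sign, with the cap product by $\phi^*a$. Therefore
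\[
\varsigma^![S]\big|_B=-\pi_*\big(\phi^*a\cap\partial[\widetilde W\setminus\widetilde B]\big),
\qquad \partial[\widetilde W\setminus\widetilde B]\in H_{D_r-1}(\widetilde B).
\]
Here boundaries are oriented with the outward normal first. The sign is fixed by the model $W=\C$, $\widetilde W=[0,\infty)\times S^1$, $\varsigma(z)=z$, in which the boundary circle is oriented clockwise. So the multiplicity is minus the degree of the proper map
\[
(\phi,\pi):\widetilde B\to L\times B
\]
on the cycle $\partial[\widetilde W\setminus\widetilde B]$, where $B$ carries its orbifold weight.

\emph{Step 3: the degree.} We compute it over a neighbourhood of $(\theta,f')$, where $\theta$ is a regular value of $f'$. By \eqref{eq:mult2}, a cluster with $m_c=1$ has $(k,\chi(\Sigma_c))=(2,1)$ or $(1,0)$. Stability leaves three possibilities:
\begin{enumerate}[(a)]
\item a boundary node joining two points of the domain of $f'$;
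\item a contracted boundary at an outer interior point;
\item a constant, possibly degenerate, annulus attached at one boundary point.
\end{enumerate}
A map of kind (c) is not a limit of maps with smooth domain. Otherwise, since $f'$ is unramified at the attaching point, the double of a nearby smooth map would restrict to a proper holomorphic map of degree one from a surface of genus one onto a disk. So the cycle vanishes near such maps.

The maps of kinds (a) and (b) over $(\theta,f')$ correspond to the surgeries over $\theta$ of a truncation of $f'$ whose result has type $S$. The automorphism group of such a map is the stabilizer of the surgery in $\Aut(f')$, so relative to the weight of $B$ each surgery counts once. By Lemma \ref{lem:bdry}, near these maps $\T(S)$ is an orbifold with boundary $\widetilde B$, and the local degree of $(\phi,\pi)$ is the sign of the surgery. The total degree is $K(S,S')$.
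\end{proof}

\subsection{Contribution of the fixed maps}
The equivariant homology of a finite-dimensional space without fixed points is $t$-torsion. Hence the inclusion of the fixed locus gives an isomorphism
\[
H_*^{S^1}(\Y)[t^{-1}]\cong\bigoplus_\ell H_*(Z_\ell)[t,t^{-1}],
\]
where $Z_\ell$ is the set of fixed points of level $\ell$. The sets $Z_\ell$ are open and closed in the fixed locus, because $\Lambda$ has weight $-\ell$ on $Z_\ell$. By \eqref{eq:triv},
\begin{equation}\label{eq:weight}
c_1(\Lambda)|_{Z_\ell}=-\ell t .
\end{equation}
Write $[S]^{\vir}_\ell$ for the component of $[S]^{\vir}$ on $Z_\ell$. It vanishes for $\ell>r(S)$.

\begin{prop}\label{prop:topfix}
We have $\displaystyle[S]^{\vir}_{r(S)}=\sum_{\Gamma\text{ of type }S}\frac{\II(\Gamma)}{|\Aut\Gamma|}$.
\end{prop}
\begin{proof}
Put $r=r(S)$. Let $\U(S)\subset\T(S)$ be the open set of maps with no cluster over $\mathbb A$ and no outer critical point. The union of the $\U(S'')$ with $r(S'')=r$ is the preimage, in $\bigsqcup_{r(S'')\le r}\T(S'')$, of an invariant open set $U\subset\X_r$. At a point of $Z_r$ the critical values and the values of the clusters form a finite invariant set, so they lie in $\{0,\infty\}$. Thus $Z_r$ is the fixed locus of $U\cap\Y$, and we may restrict to $U$. If $S$ has a boundary of degree zero, then $\U(S)$ is empty and both sides vanish.

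\emph{Step 1: an algebraic model.} Given $f\in\U(S)$, cut its domain along the outer preimage of $L$. Cap each resulting boundary circle with a cyclic cover of the opposite hemisphere. We obtain a closed prestable curve $C=C_+\sqcup C_-$, with $x_i\in C_{\epsilon_i}$. Let $F$ be the extension of $(z\circ f)^{\pm1}$ to $C_\pm$. It has a pole of some order $k_y\ge1$ at the centre $y$ of each cap. The map $f$ is recovered from the following data.
\begin{enumerate}[(i)]
\item The pointed curve $C$. Every connected component contains a point $y$, and every irreducible component which contains none is stable.
\item A section $F$ of $\mathcal O_C(\sum k_yy+N\sum x_i)$ with a pole of order exactly $k_y$ at each $y$.
\item A partial matching of points $y\in C_+$ with points $y'\in C_-$ of the same order $k$, and for each pair a $k$-th root, in $T_yC\otimes T_{y'}C$, of the product of the leading coefficients of $F$.
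\end{enumerate}
Indeed, write $F=\xi^{-k}$ near $y$ and $F=\xi'^{-k}$ near $y'$, so that the root in (iii) is $\partial_\xi\otimes\partial_{\xi'}$. The circles are then glued by $\xi\xi'=1$.

The data (i)--(iii) of type $S$ form a Deligne--Mumford stack $\PP(S)$ of finite type. It is separated by the argument of Lemma \ref{lem:haus}, using the preimages near the points $y$ of large values of $F$. Cutting and capping take place away from the nodes and the disks $\Delta_i$, so they preserve convergence. They identify $\U(S)$ with an analytic open subset of $\PP(S)$. The $S^1$-action extends to the $\C^*$-action which multiplies $F|_{C_\pm}$ by $\zeta^{\pm1}$.

The stack $\PP(S)$ is \'etale over the cone of sections of the line bundle in (ii). Relative to the smooth stack of pointed prestable curves, it has the perfect obstruction theory whose deformation and obstruction spaces are $H^0$ and $H^1$ of that bundle. Let $[\PP(S)]^{\vir}$ be the associated equivariant class \cite{BF}. By Riemann--Roch its complex dimension is $D_r/2$. Let $\PP_0(S)$ be the common zero locus of the $c_{i,k}$, with the obstruction theory given by $\mathcal O_C(\sum k_yy-\sum x_i)$. Lowering the allowed pole order at $x_i$ from $k$ to $k-1$ gives a subsheaf with quotient $\LL_i^{-k}$. So the obstruction theories are compatible, and by the functoriality of virtual classes under Gysin pullback \cite{BF,KKP},
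\[
c^![\PP(S)]^{\vir}=[\PP_0(S)]^{\vir}.
\]

\emph{Step 2: comparison.} Along $\U(S)\cap\T^\circ(S)$, the stack $\PP(S)$ is a smooth Hurwitz space of the expected dimension. Its virtual class there is the fundamental class with the complex orientation. By \eqref{eq:or}, our orientation differs from this one by $(-1)^{h_-}$. Now \eqref{eq:top} gives
\[
[S]|_U=(-1)^{h_-}\pi_*\big([\PP(S)]^{\vir}|_{\U(S)}\big).
\]
Applying $c^!$, we get
\begin{equation}\label{eq:compare}
[S]^{\vir}|_{U\cap\Y}=(-1)^{h_-}\pi_*\big([\PP_0(S)]^{\vir}|_{\U(S)\cap\PP_0(S)}\big).
\end{equation}

\emph{Step 3: localization.} By virtual localization \cite{GP,CKL}, after inverting $t$ the class $[\PP_0(S)]^{\vir}$ is the sum of the virtual classes of the fixed loci, divided by the Euler classes of their virtual normal bundles. The fixed loci lie in $\U(S)$, and they are the fixed loci of $\Mb(S)$.

Consider a stable vertex $v$. It corresponds to a curve on which $F=0$, with one sphere attached for each edge $e\ni v$. On that sphere $F=w^k$, where $k=k_e$. The contributions to the inverse Euler class are as follows.
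\begin{enumerate}[\textbullet]
\item The groups $H^0(\mathcal O)$ and $H^1(\mathcal O)$ of the constant curve give $t_v^{-1}e(\mathbb E_v^\vee\otimes\C_{\mu(v)})$.
\item Each condition $F(x_i)=0$ gives $t_v$.
\item The sections $w^m$, $1\le m\le k$, have weights $(k-m)t_v/k$. The last one cancels the rescaling of the sphere, and the others give $k^k/(k!\,t_v^{k-1})$.
\item Smoothing the node gives $(\omega_{v,e}-\psi_{v,e})^{-1}$.
\end{enumerate}
At an unstable vertex only the last item changes. It becomes the weight $\omega_{v,e}$ of the extra automorphism of the sphere, or $1$ if there is a marking, or the inverse weight $(\omega_{v,e}+\omega_{v,e'})^{-1}$ of the single node. There are no fixed obstructions. Substituting in \eqref{eq:compare} gives \eqref{eq:I}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Solving the recursion}
Take the component of level $\ell$ in Theorem \ref{thm:rec}. By \eqref{eq:weight},
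\[
(r(S)-\ell)\,t\,[S]^{\vir}_\ell=-\sum_{S'}K(S,S')\,[S']_\ell^{\vir}.
\]
Iterate this $j=r(S)-\ell$ times and apply Proposition \ref{prop:topfix}. Writing $K^j$ for the matrix power and $S_\Gamma$ for the type of $\Gamma$, we obtain
\begin{equation}\label{eq:exp}
[S]^{\vir}=\sum_{j\ge0}\sum_\Gamma\frac{K^j(S,S_\Gamma)}{j!\,(-t)^j}\cdot\frac{\II(\Gamma)}{|\Aut\Gamma|}.
\end{equation}

\begin{ex}
Let $S$ be the unmarked annulus of degree $(2,0)$ with both boundary degrees equal to $1$. One surgery turns two disks of degree $1$ into a disk of degree $2$, and one surgery turns that disk into $S$. Integrating $1$ over \eqref{eq:exp} gives
\[
\frac1{4t^2}-\frac1t\cdot\frac1{2t}+\frac1{2t^2}\cdot\frac12=0,
\]
as it must, since $r(S)=2$.
\end{ex}

\subsection{Surgeries and volumes}
\begin{lem}\label{lem:vol}
Let $\Gamma$ be a fixed-point graph with $j=r(S)-r(S_\Gamma)\ge0$. Then
\[
\frac{K^j(S,S_\Gamma)}{j!\,(-t)^j\,|\Aut\Gamma|}=\sum_{\substack{\G\text{ of type }S\\ FP(\G)\cong\Gamma}}\frac{\mathsf w(\G)}{|\Aut\G|}.
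\]
\end{lem}
\begin{proof}
Choose a fixed map with graph $\Gamma$, and smooth its domain topologically near the preimages of $p_\pm$. Identify $L$ with $\mathbb R/\mathbb Z$, and let $\theta_1,\dots,\theta_j\in L$ be distinct. A surgery over one of these points leaves the map regular over the others, with the same preimages and signs. By Lemma \ref{lem:K}, $K^j(S,S_\Gamma)$ is therefore the signed number of ways to choose one surgery over each $\theta_a$ so that the result has type $S$.

Integrate this equality over $L^j$. Sort the terms by the number $m$ of bands, and order the two ends of each band. We find
\begin{equation}\label{eq:conf}
\frac{K^j(S,S_\Gamma)}{j!}=\sum_{m+q=j}\frac{V_{m,q}}{2^m\,m!\,q!}.
\end{equation}
Here $V_{m,q}$ is the signed measure, with respect to $|d\theta_1\cdots d\theta_j|$, of the set of configurations with result $S$. A configuration is a list of $m$ ordered pairs of boundary points, the two points of a pair having the same image, and of $q$ interior points over $L$.

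A configuration determines a \emph{decoration} of $\Gamma$, by which we mean a localization graph built on $\Gamma$ whose wavy edges are numbered and oriented and whose half-edges are numbered. Fix the decoration. All its configurations have sign $(-1)^{alt+q}$. The interior point belonging to a half-edge $h$ runs over an equator of measure $\delta(h)$.

The boundary points define a metric, in which $x_\alpha$ is the integral of $d\theta$ over $\alpha$. Conversely, since closed paths have integer lengths, a metric determines the positions in $L$ of the chords up to one translation for each connected component of the graph of arcs and chords. The metric and these positions determine the points on a circle $b$ up to its $|d(b)|$ deck transformations. For an arc $\alpha$ of the spanning forest, $x_\alpha$ is the difference of the positions of two chords modulo $1$. So the change of variables from the positions to the $x_\alpha$ and the translations is unimodular. The boundary points thus contribute the measure $|\Vol(\G)|$.

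It follows that each decoration contributes $(-1)^q\Vol(\G)\prod_h\delta(h)=(-t)^j\,\mathsf w(\G)$ to $V_{m,q}$. The automorphisms of $\Gamma$, the renumberings and the reversals of chords form a group of order $|\Aut\Gamma|\,2^mm!\,q!$ which acts on the decorations. Its orbits are the isomorphism classes of graphs $\G$, and its stabilizers are the groups $\Aut\G$. The lemma now follows from \eqref{eq:conf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substitute Lemma \ref{lem:vol} in \eqref{eq:exp}.
\end{proof}

\subsection{The conjecture}\label{sec:end}
It remains to include the components of degree zero. For a closed one we use the ordinary virtual class. For a bordered one, $\Mb(S)$ is empty if there is a marking. If there is none, all the maps are constant and are identified to a single point, whereas $r(S)>0$ by stability. In both cases the only possible virtual class is zero. When $S$ has components of degree zero, we multiply their integrals with that of the rest, and divide by the number of permutations of isomorphic components of degree zero.

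\begin{proof}[Proof of Corollary \ref{cor:main}]
If all components have non-zero degree, integrate $\prod\psi_i^{a_i}$ over both sides of Theorem \ref{thm:main}. The sum $\OGW$ obeys the product rule just stated, so only connected $S$ of degree zero remain. If $S$ is closed, the claim is the formula of \cite{GP}. If $S$ has boundary, no localization graph has type $S$, and both sides vanish.

The integral \eqref{eq:def} is a polynomial in $t$, homogeneous of degree $\sum a_i-r(S)$. It vanishes when this degree is negative. Finally, $\OGW$ equals the disk integrals by \cite[Theorem 2.18, Proposition 5.13]{BNPT}, and equals the closed invariants by \cite{GP}.
\end{proof}

\section{Orientations of the main strata and their boundary behaviour}\label{sec:or}
For disks, an orientation in terms of branch points is constructed in \cite[\S6]{BNPT}. We extend that construction to all topological types. Near $L$ we use the coordinate $\vartheta=-\sqrt{-1}\log z$, in which $L$ is the real axis and the positive hemisphere lies above it.

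\subsection{The orientation}
By Riemann's existence theorem, a neighbourhood of $f\in\T^\circ(S)$ is, modulo $\Aut(f)$, a product over the critical points other than the markings. The factor of a critical point of local degree $k$ is a neighbourhood of zero in the space of polynomials $\pm(w^k+a_2w^{k-2}+\dots+a_k)$. The coefficients are complex at an interior point and real at a boundary point. Where these critical points are all simple, the interior critical values $W_\alpha$ and the boundary critical values $Y_\beta$ are local coordinates.

On a boundary circle $b$, choose a non-critical point $y$. Let $Y_1,\dots,Y_{2m}$ be the values of $\vartheta$ at the critical points of $b$, listed along the orientation of $b$ starting from $y$. Put
\begin{equation}\label{eq:or}
\oo_b=\eta(y)\,dY_1\wedge\dots\wedge dY_{2m},\qquad
\oo_S=\bigwedge_b\oo_b\wedge\bigwedge_\alpha\big(d\operatorname{Re}W_\alpha\wedge d\operatorname{Im}W_\alpha\big).
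\end{equation}
Moving $y$ past a critical point changes the sign of $\eta(y)$ and cyclically permutes an even number of factors. So $\oo_b$ is independent of $y$. It has even degree, so the order of the circles is irrelevant. If $b$ has no critical points, $\oo_b$ is the sign of $d(b)$.

\begin{lem}\label{lem:or}
The forms $\oo_S$ extend to an orientation of $\T^\circ(S)$.
\end{lem}
\begin{proof}
The only locus of codimension one where a critical point is not simple is the wall $a=0$ in a boundary factor
\[
\vartheta=s+\eta(w^3-3aw),\qquad a,s\in\mathbb R,\quad\eta=\pm1,\quad\operatorname{Im}w\ge0 .
\]
Choose $y$ away from this point. For $a<0$ there is one interior critical value, $s+2\sqrt{-1}\,\eta|a|^{3/2}$. For $a>0$ there are two consecutive boundary critical values, first $s+2\eta a^{3/2}$ and then $s-2\eta a^{3/2}$. On both sides the contribution to \eqref{eq:or} is a positive multiple of $\eta\,da\wedge ds$. The other factors do not change.
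\end{proof}

\subsection{Induced orientation on the boundary}
Let $f'\in\T^\circ(S')$, and let $\theta\in L$ be a regular value of $f'$. A surgery over $\theta$ of a truncation of $f'$ determines a map $g\in\T(S)$ with one boundary node or one contracted boundary. Let $s$ be the value of $\vartheta$ at this point.

\begin{lem}\label{lem:bdry}
Near $g$, the space $\T(S)$ is an orbifold with boundary. It has a chart consisting of $s$, a smoothing parameter $\tau\ge0$, and a chart of $\T^\circ(S')$. If $\varepsilon$ is the sign of the surgery, then $\oo_S$ is a positive multiple of $\varepsilon\,ds\wedge d\tau\wedge\oo_{S'}$. Hence the boundary is oriented by $\varepsilon\,ds\wedge\oo_{S'}$.
\end{lem}
\begin{proof}
The product description above holds near $g$ with one more factor, the deformations of the germ at the singular point. On the double, this germ is a nodal two-sheeted cover of a disk. Its deformations are the two-sheeted covers, which are determined by their two branch points. We list below those which are compatible with the real structure and with the chosen half of the double. To compare orientations, we may assume that the critical points of $f'$ other than the markings are simple.

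\emph{A contracted boundary.} The local model is $\vartheta=s+x+\tau/x$ on $|x|^2\ge\tau$. The new circle has a maximum $s+2\sqrt\tau$ and a minimum $s-2\sqrt\tau$. Its factor in \eqref{eq:or} is $d(s+2\sqrt\tau)\wedge d(s-2\sqrt\tau)$, a positive multiple of $-ds\wedge d\tau$.

\emph{A boundary node joining $y$ and $y'$.} Put $\eta=\eta(y)$ and $\eta'=\eta(y')$. The local model is
\[
\vartheta=s+\eta x+\eta'x',\qquad xx'=-\tau,\qquad\operatorname{Im}x\geq 0,\quad \operatorname{Im}x'\ge0 .
\]
Let $A$ be the wedge of the forms $dY$ met along the boundary of $f'$, starting from $y$ and stopping at the next visit to $\{y,y'\}$. Define $A'$ in the same way, starting from $y'$.

Suppose $\eta=\eta'$. There is one new interior critical value, $s+2\sqrt{-1}\,\eta\sqrt\tau$, which contributes $\eta\,ds\wedge d\tau$. If $y,y'$ lie on different circles, the boundary factor changes from $(\eta A)\wedge(\eta A')$ to $\eta\,A\wedge A'$. If they lie on the same circle, the change is the reverse one. In both cases the total sign is $\eta^2=1$.

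Suppose $\eta=1$ and $\eta'=-1$. There are two new boundary critical values $Y_\pm=s\pm2\sqrt\tau$. The boundary arc which arrives at $y$ and leaves from $y'$ passes through $Y_-$, and the other arc passes through $Y_+$. If $y,y'$ lie on different circles, then $A,A'$ have even degree, and the boundary factor changes from $-A\wedge A'$ to
\[
A\wedge dY_-\wedge A'\wedge dY_+=dY_-\wedge dY_+\wedge A\wedge A'.
\]
If they lie on the same circle, then $A,A'$ have odd degree, and the factor changes from $A\wedge A'$ to
\[
(A\wedge dY_+)\wedge(-A'\wedge dY_-)=-dY_-\wedge dY_+\wedge A\wedge A'.
\]
Since $dY_-\wedge dY_+$ is a positive multiple of $ds\wedge d\tau$, the sign is $-1$ in both cases.

The last assertion follows from $ds\wedge d\tau=(-d\tau)\wedge ds$.
\end{proof}

\end{document}
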